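# Density wave and Mott insulator boundaries in presence of an artificial gauge field: a rigorous strong coupling approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the insulating lobes of the square lattice extended Bose Hubbard model to first order in the hopping $t$, with a rigorous error bound, for every filling and every rational or irrational flux $\nu$. Strong coupling perturbation theory locates the density wave boundary from the energy of one particle or hole, and finds no term linear in $t$. We prove that the true boundary has such a term. For the lobe of density $n-\frac12$ its slope is $n\,c(\nu)$, where $c$ depends on the flux alone and obeys $4/\pi\le c(\nu)\le c(0)\le4/\sqrt5$. The function $c$ is the limit of finite eigenvalue problems, with explicit two-sided errors. No cluster with a fixed number of particles or holes gives this slope. For the Mott lobes we prove that the single particle slope is exact.

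## I. Introduction

The extended Bose Hubbard model (eBHM) describes lattice bosons with an onsite repulsion $U$ and a nearest neighbour repulsion $V$. On the square lattice with $4V<U$, Mott insulator (MI) lobes alternate at small hopping with checkerboard density wave (DW) lobes.

The strong coupling expansion places the edge of a lobe where one added particle or hole costs no energy. It was developed for the onsite model [1], and extended to a magnetic field [2] and to the eBHM [3]. Sachdeva and Ghosh [4] treated the eBHM in a gauge field through third order. Their MI boundaries are linear in $t$. Their DW boundaries, interpreted as transitions to a supersolid, move only at order $t^2$. The same problem has been studied in mean field theory [5] and in cluster mean field theory [6].

At zero field there is strong evidence against the single particle criterion for the DW phase. An antiphase wall gains energy at first order in $t$, namely $4t/\pi$ per hole [7,8]. Sengupta *et al.* [9] argued that such walls destabilize the doped crystal, and simulations find phase separation [9,10]. For infinitely repelling bosons, Henley and Zhang [8] estimated the threshold as $1.33(2)\,t$ by diagonalizing small systems. These works contain no gauge field, and they do not prove that the crystal survives up to any given threshold.

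Quantum Pirogov-Sinai theory [11,12] does prove stability, but it needs the hopping to be small compared with the cost of a defect. It therefore stops short of the boundary and does not give its slope. Fernández, Fröhlich and Ueltschi [13] reached first order accuracy for the lower edge of the first Mott lobe, with $V=0$, no field and at most two bosons per site.

In this work we find the slopes of all DW and MI boundaries in an arbitrary uniform field, with no restriction on the occupation numbers. The result replaces the DW boundaries of Refs. [3,4] at leading order and confirms their MI boundaries at that order.

Section II sets up the model. Section III states the results and derives the boundaries. Section IV studies the DW slope, and Section V concludes. Appendix A proves the convergence of the expansion inside the lobes, and Appendix B proves the upper bound on the slope.

## II. Extended Bose Hubbard model in a uniform magnetic field

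In units of $U$ the Hamiltonian is

$$
H=-t\sum_{\langle ij\rangle}\big(e^{i\phi_{ij}}\hat b_i^\dagger\hat b_j+\text{h.c.}\big)+\frac12\sum_i\hat n_i(\hat n_i-1)+V\sum_{\langle ij\rangle}\hat n_i\hat n_j-\mu\sum_i\hat n_i . \tag{1}
$$

Each bond is counted once, and the phases add up to $2\pi\nu$ around each plaquette. We take $0<V<1/4$, the regime of Ref. [4], and fix an integer $n\ge1$. The letter $C$ denotes constants that depend only on $n$ and $V$.

### A. Formalism

Let $g(\mu)$ be the ground state energy per site in the thermodynamic limit. It is concave and independent of the boundary conditions. The *lobe of density* $\rho$ is the density plateau, that is, the interval of maxima of $g(\mu)+\rho\mu$. This definition compares the insulator with states of every particle number.

At $t=0$ the DW lobe of density $n-\frac12$ extends between

$$
\mu_n^-=(1+4V)(n-1),\qquad \mu_n^+=n-1+4Vn ,
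$$

where it meets the MI lobes of densities $n-1$ and $n$. Put $\sigma_i=n_i-n+1$ near $\mu_n^-$ and $\sigma_i=n-n_i$ near $\mu_n^+$.

Choose one of the two lobes that meet at such a point. Let $\delta$ be the distance of $\mu$ from the point, counted positive into that lobe. Apart from a multiple of the identity,

$$
H=D+\delta Q+H_P,\qquad D=\sum_b d_b,\qquad Q=\sum_b q_b , \tag{2}
$$

where $H_P$ is the hopping. On a bond $b=\langle ij\rangle$,

$$
d_b=\frac{1-4V}{8}\big[\sigma_i(\sigma_i-1)+\sigma_j(\sigma_j-1)\big]+\frac V2(\sigma_i+\sigma_j)(\sigma_i+\sigma_j-1),
$$

$$
q_b=\tfrac14(1-\sigma_i-\sigma_j)\ \ \text{(DW)},\qquad q_b=\tfrac14(\sigma_i+\sigma_j)\ \ \text{(MI)} .
$$

The conserved charge $Q$ counts the particles or holes doped into the insulator. If $e(\delta)$ is the ground state energy per site of (2), the lobe is the interval of maxima of the concave function $e$.

### B. States at zeroth order in $t$

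We have $d_b\ge0$, with equality exactly for the pairs $(0,0)$, $(0,1)$ and $(1,0)$. There are three kinds of bonds:

- *ordered* bonds, with $d_b=q_b=0$;
- *light* bonds, with $d_b=0$ and $q_b=\frac14$;
- *heavy* bonds, with $d_b>0$, for which $1+\sigma_i^2+\sigma_j^2\le Cd_b$.

Light and heavy bonds are called *defects*, and $N$ is their number. The *reference states* have no defects. They are the two checkerboards for a DW lobe, and $\sigma\equiv0$ for an MI lobe. Inequalities on the infinite lattice refer to configurations that differ from a reference state at finitely many sites.

The configurations without heavy bonds are the *hard square* configurations, in which $\sigma_i\in\{0,1\}$ and no two neighbours equal 1. At $\delta=0$ they are all degenerate, and the hopping acts among them at first order.

Let $K_b$ exchange the values 1 and 0 across $b$, with the Peierls phase, provided $\sigma=0$ on the six neighbouring sites. Then

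$$
H_P=-uK+\sum_b w_b,\qquad K=\sum_bK_b,\qquad u=nt, \tag{3}
$$

where $w_b$ contains the remaining hops across $b$. Near $\mu_n^+$ the variable $\sigma$ sees the flux $-\nu$. This only conjugates $K$ and changes no eigenvalue.

A hop across $b$ affects the seven bonds that meet $b$, including $b$ itself. For a hop in $K_b$, none of them is heavy and at least three are light, both before and after the hop. Let $\mathcal B$ be a set of bonds and $\mathcal B^+$ the set of bonds that meet it. Since $\|K_b\|\le1$, every normalized state obeys

$$
\sum_{b\in\mathcal B}|\langle K_b\rangle|\le\tfrac73\langle N(\mathcal B^+)\rangle , \tag{4}
$$

where $N(\mathcal B^+)$ counts the defects in $\mathcal B^+$.

Conversely, if none of the seven bonds is heavy before or after a hop, the hop belongs to $K_b$. Each matrix element of $w_b$ is therefore at most $CtD_b^{1/2}$ in one of its two configurations, where $D_b$ is the sum of $d$ over the seven bonds. The Schwarz inequality gives $|\langle w_b\rangle|\le Ct\langle D_b\rangle^{1/2}$. Since $\sum_bD_b=7D$, for every $R\ge1$,

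$$
R\sum_{b\in\mathcal B}|\langle w_b\rangle|\le\tfrac14\langle D\rangle+CR^2t^2|\mathcal B| . \tag{5}
$$

## III. Analytic expressions for the phase boundaries

Consider a closed square $\square$ of $\ell\times\ell$ plaquettes, with $\ell\ge3$. Let $K_\square$ be the sum of $K_b$ over bonds with both ends in its interior. Let $Q_\square$ be the sum of $q_b$ over its bonds, with weight $\frac12$ on the perimeter. The operator $K_\square$ conserves $Q_\square$ and the values on the perimeter.

Define $\gamma_\ell$ as the smallest number such that

$$
K_\square\le\gamma_\ell\,Q_\square \tag{6}
$$

on the hard square states of $\square$. This is a finite eigenvalue problem that contains neither $V$ nor $n$. In the DW case we write $\gamma_\ell=c_\ell(\nu)$ and $c(\nu)=\lim_{\ell\to\infty} c_\ell(\nu)$. Let $\epsilon(\nu)\le4$ be the edge of the Hofstadter spectrum for unit hopping.

**Theorem 1.** There is a $t_0>0$, depending only on $n$ and $V$, such that for $0<t<t_0$ and every real $\nu$ the lobes of densities $n-\frac12$ and $n$ end at

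$$
\begin{aligned}
\mu_{DW}^{hol}&=(1+4V)(n-1)+c(\nu)\,nt, &\qquad \mu_{DW}^{par}&=n-1+4Vn-c(\nu)\,nt,\\
\mu_{MI}^{hol}&=n-1+4Vn+\epsilon(\nu)\,nt, &\qquad \mu_{MI}^{par}&=(1+4V)n-\epsilon(\nu)(n+1)t,
\end{aligned} \tag{7}
$$

each with an error of at most $Ct^{4/3}\ln(1/t)$.

**Theorem 2.** The limit $c(\nu)$ exists and is continuous in $\nu$. It satisfies

$$
c_\ell(\nu)\le c(\nu)\le\frac{\ell^2\,c_\ell(\nu)}{(\ell-1)(\ell-2)},\qquad \frac4\pi\le c(\nu)\le c(0)\le\frac4{\sqrt5}. \tag{8}
$$

For every integer $q\ge1$, the largest eigenvalue of $K$ on hard square states with $q$ holes in the checkerboard is strictly smaller than $q\,c(\nu)$.

The single particle DW curves of Refs. [3,4] have no linear term. For small $t$ they therefore lie outside the lobe by at least $(4/\pi)nt-o(t)$, whatever the flux. The window between neighbouring DW and MI lobes has leading width $[\epsilon(\nu)+c(\nu)]nt$, where those curves give $\epsilon(\nu)nt$.

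### A. The slope as a limit of finite squares

Tile the plane by squares of side $\ell$, and average over the $\ell^2$ positions of the tiling. A given bond has both ends in the interior of a square for a fraction $\theta_\ell=(\ell-1)(\ell-2)/\ell^2$ of the positions. Hence

$$
\theta_\ell K=\text{average of }\sum_\square K_\square . \tag{9}
$$

Since $Q=\sum_\square Q_\square$ for every tiling, we get $\theta_\ell K\le\gamma_\ell Q$ on hard square states.

Next take a state that saturates (6), with fixed perimeter values and a fixed value $Q_\square=q_0\ge\frac18$. Reflect it repeatedly in the sides of the square. Adjacent copies agree on their common side, so the hard square condition is kept.

A reflection reverses the flux, and complex conjugation restores it. After a gauge transformation each copy therefore has $\langle K_\square\rangle=\gamma_\ell q_0$. Hops that touch a perimeter have zero expectation, because the values there are fixed. We call the product of the copies the *tiled state*.

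Surround a block of $k\times k$ copies by a ring with $\sigma=0$, and continue with a reference state. At fixed $\ell$ this gives $\langle K\rangle=\gamma_\ell q_0k^2$ and $Q=q_0k^2+O(k)$. Applying $\theta_{\ell'}K\le\gamma_{\ell'}Q$ and letting $k\to\infty$, we find $\theta_{\ell'}\gamma_\ell\le\gamma_{\ell'}$ for all $\ell,\ell'$. Thus $\gamma=\lim\gamma_\ell$ exists, and

$$
\gamma_\ell\le\gamma\le\gamma_\ell/\theta_\ell,\qquad K\le\gamma Q\ \text{ on hard square states}. \tag{10}
$$

The same blocks show that $\gamma$ is the best constant in the last inequality.

For an MI lobe, $K$ is the hopping operator of free bosons restricted to a subspace, so $K\le\epsilon Q$. States with $Q=1$ approach equality, and so $\gamma=\epsilon(\nu)$. For a DW lobe, $\gamma=c(\nu)$ by definition, and Appendix B gives $c\le4/\sqrt5$.

In both cases $\gamma\le4$ and $0\le\gamma-\gamma_\ell\le12/\ell$. Each $c_\ell$ is continuous in $\nu$, so $c$ is continuous too.

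### B. Determination of the DW and MI boundaries

We first extend (10) to states with heavy bonds. Let $0<\eta\le1$ and use (9) with $\ell=\lceil30/\eta\rceil$, so that $\gamma/\theta_\ell\le\gamma+\eta/2$.

The operator $K_\square$ conserves the set of heavy bonds. We apply (6) when the square contains none, and $\|K_\square\|\le2\ell^2$ otherwise. If $N_L$ is the number of light bonds, we obtain

$$
K\le(\gamma+\eta/2)\tfrac14N_L+C\eta^{-2}D .
$$

Also $Q\ge\frac14N_L-CD$, and the number of heavy bonds is at most $CD$. When $u/\eta^2$ is small enough, it follows that

$$
D+\delta Q-uK\ge\tfrac34D+2aN,\qquad a=\frac{\eta u}{16},\qquad\text{for }(\gamma+\eta)u\le\delta\le5u . \tag{11}
$$

*The lobe does not extend beyond (7).* Equations (5) and (11), with $R=\eta=1$, give $e(5u)\ge-Ct^2$. The tiled state has $\langle D\rangle=\langle w_b\rangle=0$, so for every $\delta$,

$$
e(\delta)\le(\delta-u\gamma_\ell)\,q_0/\ell^2 .
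$$

Any maximum of $e$ therefore obeys $\delta\ge u\gamma-Ct/\ell-Ct^2\ell^2$. Choosing $\ell\simeq t^{-1/3}$ gives

$$
\delta\ge\gamma u-Ct^{4/3}. \tag{12}
$$

*The lobe extends as far as (7).* Appendix A shows that $e$ is exactly constant on the interval in (11) when $\eta=C_0t^{1/3}\ln(1/t)$, with a suitable constant $C_0$. A concave function that is constant on an interval takes its maximum there.

The edge of the lobe thus lies between $\gamma u-Ct^{4/3}$ and $(\gamma+\eta)u$. Applying this at $\mu_n^-$, $\mu_n^+$ and $\mu_{n+1}^-$ proves Theorem 1.

## IV. Calculation of the density wave slope

In this section and in Appendix B all states are hard square states, and a site is called occupied when $\sigma=1$.

### A. Effect of the gauge field on the slope

Replacing a wave function by its modulus, and all phases by 1, cannot lower $\langle K\rangle$ and leaves $\langle Q\rangle$ unchanged. Hence $c(\nu)\le c(0)$.

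For the lower bound we use the wall of Mila [7] and of Henley and Zhang [8]. All hops of this wall are parallel, so a gauge field cannot frustrate it.

In row $y$ leave the sites $X_y$ and $X_y+1$ empty. Occupy $X_y-1,X_y-3,\dots$ and $X_y+2,X_y+4,\dots$. If $X_{y+1}-X_y=\pm1$, this is a hard square configuration. It has one light bond in each row and one between successive rows, so $Q_\square=\ell/2$.

Take $\ell=2L+4$, fix $X_0=X_{2L}=L+2$, and fix a zigzag in the last four rows. A hop between two such configurations changes one $X_y$ by 2, which exchanges two unequal successive steps of the wall.

Choose the gauge in which horizontal hops are real. On these configurations $K_\square$ is then the open XX chain of $2L$ spins at half filling. Its largest eigenvalue is

$$
\sum_{k=1}^{L}2\cos\frac{\pi k}{2L+1}=\frac1{\sin[\pi/(4L+2)]}-1 .
$$

Dividing by $\ell/2$ and letting $L\to\infty$ gives $c(\nu)\ge4/\pi$ for every $\nu$.

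The field therefore cannot shrink a DW lobe at first order, and it can enlarge it only by a limited amount. At $\nu=\frac12$ the MI slope is reduced by the factor $\sqrt2$. At no flux is the DW slope reduced by more than the factor $\pi/\sqrt5<\sqrt2$.

If the numerical estimate $1.33(2)$ of Ref. [8] is accepted for $c(0)$, then (8) gives $1.27\le c(\nu)\le1.35$ for all fluxes. This narrower range rests on that estimate and is not part of the theorem.

### B. Clusters with a finite number of holes

Let the checkerboard occupy sublattice $A$. A particle can enter a site of sublattice $B$ only if the other three neighbours of that site are vacant. One or two holes thus gain nothing at first order, which is why the single particle calculation finds no linear term. Three holes around one $B$ site already move [7], and gain $2u$. We now show that no finite number of holes reaches $c$.

*The largest eigenvalue at $Q=q$ is attained.* The $4q$ light bonds form the boundary of the set on which a configuration differs from the checkerboard. This set therefore has at most $q^2$ sites.

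Each new vacancy on $A$ shares its value of $x+y$ with one existing vacancy, and its value of $x-y$ with another. The vacancies thus stay within a set of at most $q^4$ sites. Distant parts of this set are independent, and a translation of a part is a gauge transformation. So $K$ splits into finite blocks with only finitely many distinct eigenvalues.

*It is smaller than $cq$.* Suppose that a finite superposition $\psi$ with $Q=q$ has $\langle K\rangle=cq$. Let $h$ be the largest value of $x+y$ at a $B$ site that is occupied in some configuration of $\psi$.

Vacancies with $x+y>h+1$ take part in no hop between configurations of $\psi$. Filling them, separately for each pattern of such vacancies, would keep $\langle K\rangle$ and lower $Q$. By (10) there are none.

Some configuration of $\psi$ has two consecutive vacancies on the line $x+y=h+1$. Let $j$ be their common neighbour on the line $h+2$.

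Rotate a copy of $\psi$ by $\pi$ and place it so that its extreme line of vacancies is $h+3$. Slide it along this line until one of the two neighbours of $j$ there is sometimes vacant, while the other is always occupied. The product $\Psi$ of the two states is a hard square state with $Q=2q$ and $\langle K\rangle=2cq$. Since $cQ-K\ge0$, this forces $K\Psi=2cq\Psi$.

The site $j$ is never occupied in $\Psi$. It is occupied in some configuration of $K\Psi$, through a hop from the neighbour that is always occupied. No other hop from $\Psi$ leads to that configuration, so the amplitude cannot cancel. This contradiction completes the proof of Theorem 2.

## V. Summary and conclusion

We have obtained the DW and MI boundaries of the eBHM to first order in the hopping, with an error bound that is uniform in the flux. The MI slopes are set by the Hofstadter band edge. The DW slopes are set by the many body threshold $c(\nu)$ of hard squares, which lies between $4/\pi$ and $4/\sqrt5$. At strong coupling the DW lobe therefore ends before the threshold of any fixed number of particles or holes is reached.

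We have not found $c(\nu)$ in closed form or computed $t_0$, and the result says nothing about the tips of the lobes. The order of the transition, the phase just outside the DW lobe and its momentum distribution remain open.

## Appendix A: Convergence of the strong coupling expansion inside the lobes

We prove that $e$ is constant on the interval in (11). The contour method and the use of charge conservation follow Refs. [11,12]. Long time steps, coarse graining and analytic estimates were used by Yarotsky [14] for perturbations that are not small. Here $uK$ almost cancels $\delta Q$, and its phases must be kept in order to reach $c(\nu)$ rather than $c(0)$.

Set $\eta=C_0t^{1/3}\ln(1/t)$ and $\tau=2\ln(1/t)/a$. Let $\ell$ now be the smallest odd integer with $\ell\ge30u\tau$. For small $t$,

$$
u\tau=\frac{32}{C_0t^{1/3}},\qquad t^2\ell^2\tau\le\frac{C}{C_0^3}, \tag{A1}
$$

and both $\ell^2t$ and $u/\eta^2$ tend to zero with $t$. We shall choose $R$ large, then $C_0$ large, and finally $t$ small.

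### 1. Contours

Consider $Z=\mathrm{Tr}\,e^{-\beta H}$ for the Hamiltonian (2) in a large square. The sites on and outside its perimeter are fixed to a reference state, and $\beta$ is a multiple of $\tau$. The Dyson series writes $Z$ as an absolutely convergent sum over periodic histories of $\sigma$. A history has weight $\exp[-\int(D+\delta Q)]$ times a matrix element of $-H_P$ for each hop.

Divide space-time into closed cells $\square\times[j\tau,(j+1)\tau]$, with squares of side $\ell$. A cell is *bad* if it contains a defect at some time. On a good cell the history is a constant reference state, called its label. Good cells that touch have the same label.

A *contour* $X$ is a connected component of bad cells, together with the labels around it. Cells that touch count as connected, and $|X|$ is the number of cells.

Defects and hops occur only in bad cells, and different contours are separated by fixed values. Hence $Z$ is the sum of $\prod\rho(X)$ over families of non-touching contours with matching labels. Here $\rho(X)$ is the total weight of the histories whose only contour is $X$.

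These weights have two properties.

(i) If $X$ misses a whole time slab, then $Q=0$ in that slab, and hence at all times. So $\rho(X)$ does not depend on $\delta$.

(ii) The hops of a periodic history form closed loops, so its phase depends only on the enclosed flux. Since $\ell$ is odd, reflection in the midline of a column of cells exchanges the two checkerboards. It turns $\rho(X)$ into its complex conjugate.

### 2. Bound on the weight of a contour

We show that for any $\lambda>0$ the parameters can be chosen so that

$$
|\rho(X)|\le\lambda^{|X|}. \tag{A2}
$$

Select at least $|X|/16$ cells of $X$ whose spatial indices are congruent modulo 4. For a selected cell, let $\mathcal B$ be the set of bonds with an end in the $3\times3$ block of squares centred on it. The sets $\mathcal B^+$ of selected cells in the same slab are disjoint.

During the time interval of the cell, let $k$ and $m$ be the numbers of hops on $\mathcal B$ that belong to $w$ and to $K$ respectively. Let $\Theta$ be the time integral of $N(\mathcal B^+)$ over that interval.

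**If the cell is bad, $k=0$ and $\Theta<\tau$, then $m\ge\ell/2$.** To see this, follow the distance in the maximum norm from its square to the nearest defect, capped at $\ell$. This distance equals $\ell$ at some time because $\Theta<\tau$. It equals 0 at some time because the cell is bad. Hops outside $\mathcal B$ do not change it. A hop in $K$ changes it by at most 2, since the seven affected bonds contain a defect both before and after the hop.

Let $\chi(v)$ equal 1 for $v\le\frac12$, equal 0 for $v\ge1$, and be linear in between. On a bad cell the function

$$
\Phi=\mathbf 1_{k\ge1}+\mathbf 1_{k=0}\,[1-\chi(\Theta/\tau)]+\mathbf 1_{k=0}\,\mathbf 1_{m\ge\ell/2}\,\chi(\Theta/\tau) \tag{A3}
$$

then equals 1. We write $\Phi$ as a superposition of the functions $y^kz^me^{-s\Theta}$, with

$$
|y|\le R,\quad\text{and either}\quad(z=1,\ \mathrm{Re}\,s\ge-a)\quad\text{or}\quad(|z|=2,\ \mathrm{Re}\,s=7u). \tag{A4}
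$$

The factor $\mathbf 1_{k=0}$ is $y^k$ at $y=0$. The other two indicators are

$$
\mathbf 1_{k\ge1}=\oint_{|y|=R}\frac{dy}{2\pi i}\frac{y^{k-1}}{y-1},\qquad
\mathbf 1_{m\ge\ell/2}=\oint_{|z|=2}\frac{dz}{2\pi i}\frac{z^{m-\lceil\ell/2\rceil}}{z-1}.
$$

For the cutoffs we use the Fourier representations of $e^{-a\tau v}[1-\chi(v)]$ and $e^{7u\tau v}\chi(v)$, with the bound $\|\hat G\|_1\le C(\|G\|_2+\|G'\|_2)$. The total absolute weight of the superposition is then at most

$$
\zeta=\frac1{R-1}+Ce^{-a\tau/4}+Ce^{8u\tau}2^{-\ell/2}. \tag{A5}
$$

The last two terms tend to zero with $t$.

Insert $\Phi$ into $\rho(X)$ for each selected cell. For every cell of $X$, write the indicator that it is bad as 1 minus the indicators that it is good with a given label. This produces at most $3^{|X|}$ terms. In each term a subset $Y\subset X$ of cells is unconstrained, and all other cells are fixed to reference states.

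For fixed values of the parameters (A4), such a term is

$$
\mathrm{Tr}\prod_jP_j\,e^{-\tau P_jH_jP_j}P_j .
$$

Here $P_j$ imposes the fixed values in slab $j$. The operator $H_j$ is obtained from (2) by making three changes for each selected cell in that slab: $w_b\to yw_b$ on $\mathcal B$, $K_b\to zK_b$ on $\mathcal B$, and the addition of $sN(\mathcal B^+)$.

Let $Y_j$ be the part of $Y$ in slab $j$. At most $4\ell^2|Y_j|$ bonds have $P_jw_bP_j\ne0$, and we apply (5) to them. Since $|z-1|\le3$, Eq. (4) shows that the changes involving $z$ and $s$ lower the Hermitian part of $H_j$ by at most $aN$. With (11), on the range of $P_j$,

$$
\mathrm{Re}\,H_j\ge\tfrac12D+aN-CR^2t^2\ell^2|Y_j| . \tag{A6}
$$

Every matrix $G$ obeys $\|e^{-G}\|_1\le\mathrm{Tr}\,e^{-\mathrm{Re}\,G}$, where $\|\cdot\|_1$ is now the trace norm [15]. We apply this in each sector of fixed particle number, which is finite dimensional.

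It remains to sum $e^{-\tau(D/2+aN)}$ over configurations. A bond lies in at most two squares, so the sum is bounded by a product over the squares of $Y_j$, with $\tau$ replaced by $\tau/2$.

In one square keep only the bonds of a spanning tree, and sum from the leaves inward. Given one end of a bond, at most one value at the other end makes it ordered. All other values contribute at most $Ce^{-a\tau/2}=Ct$ in total. The last bond contributes at most $2+Ct$. Each square thus gives at most $2(1+Ct)^{(\ell+1)^2}\le3$.

The trace of a product is bounded by the product of the trace norms. For $\zeta\le1$ we conclude that

$$
|\rho(X)|\le\Big(9\,\zeta^{1/16}\,e^{CR^2t^2\ell^2\tau}\Big)^{|X|}.
$$

By (A1) and (A5), the stated order of choices gives (A2), uniformly in $\beta$, $\delta$ and $\nu$.

### 3. Constancy of the ground state energy

We use the following form of the Kotecký-Preiss theorem [16]. There is an absolute constant $\lambda_1>0$ with this property. For a gas of non-touching contours with complex weights bounded by $\lambda_1^{|X|}$, the partition function of any finite region $I$ is nonzero, and its logarithm is an absolutely convergent sum over clusters in $I$. The clusters of total size at least $p$ that contain a given cell contribute at most $e^{-p}$. In particular,

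$$
\Big|\ln Z(I)-\sum_{\Delta\in I}f(\Delta)\Big|\le|\partial I| , \tag{A7}
$$

where $f(\Delta)$ is the share of the cell $\Delta$ in the cluster sum of the infinite system.

For an MI lobe the theorem applies directly. For a DW lobe we remove the matching condition in the standard way [17]. The partition function $Z^\alpha$ with boundary label $\alpha$ equals that of a gas of non-touching contours with exterior label $\alpha$ and weights

$$
\hat\rho(X)=\rho(X)\prod_I\frac{Z^{\alpha(I)}(I)}{Z^{\alpha}(I)} .
$$

The product runs over the interior components $I$ of $X$, which have labels $\alpha(I)$.

Provisionally set to zero every weight that is undefined or exceeds $\lambda_1^{|X|}$ in modulus. By property (ii), the functions $f$ of the two truncated gases are complex conjugates.

Now use induction on the enclosed volume. If no contour inside $X$ has been removed, then (A7) bounds the modulus of the product by $e^{C|X|}$. For small enough $\lambda$, Eq. (A2) shows that $X$ is not removed either. The expansion of $\ln Z$ therefore converges without truncation.

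In a cluster of total size less than $\beta/\tau$, each contour misses a slab, and so does every contour in its interior. By property (i), the weight of this cluster is independent of $\delta$. The free energies per site at two values of $\delta$ in the interval (11) thus differ by at most $2e^{-\beta/\tau}/(\tau\ell^2)$. Taking the thermodynamic limit and then $\beta\to\infty$ shows that $e$ is constant on this interval.

## Appendix B: Upper bound on the density wave slope

We prove that $K\le(4/\sqrt5)\,Q$ for arbitrary hopping phases. A plaquette with two, one or no particles has zero, two or four light bonds. If $P_1$ and $P_0$ count the plaquettes with one particle and with none, then $4Q=P_1+2P_0$. Accordingly we give these plaquettes the capacities 1 and 2.

We shall assign a weight $W>0$ to each allowed hop out of a configuration, so that

$$
\sum_{\text{hops}}W\le4Q,\qquad WW'\ge5 , \tag{B1}
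$$

where $W'$ is the weight of the reverse hop. This suffices. Each pair of configurations joined by a hop contributes to $\langle K\rangle$ at most

$$
2|\psi(\sigma)||\psi(\sigma')|\le\frac{W|\psi(\sigma)|^2+W'|\psi(\sigma')|^2}{\sqrt5},
$$

and summing over the pairs gives the bound.

### 1. The weights

Each hop has two sides. For a given side, choose coordinates in which the hop is $(0,0)\to(1,0)$ and that side is the upper one. Its *pattern* is

$$
(p,s,r)=\big(\sigma(-1,1),\ \sigma(1,2)-\sigma(0,2),\ \sigma(2,1)\big).
$$

The side draws weight from the *front* plaquette $[1,2]\times[0,1]$, the *middle* plaquette $[0,1]^2$ and the *outer* plaquette $[0,1]\times[1,2]$, as follows.

| pattern | front | middle | outer | total |
|---|---|---|---|---|
| $(p,-,1)$ | 1 | 0 | 0 | 1 |
| $(1,+,1)$ | 3/4 | 1/2 | 0 | 5/4 |
| $(1,+,0)$ | 1/2 | 1/4 | 1/2 | 5/4 |
| $(0,+,1)$, $(0,0,1)$ | 3/4 | 0 | 0 | 3/4 |
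| $(0,+,0)$ | 1/2 | 0 | 1/4 | 3/4 |
| $(p,-,0)$ | 2/3 | 1/2 | 1/2 | 5/3 |
| $(1,0,0)$ | 2/3 | 1 | 0 | 5/3 |
| $(0,0,0)$ | 2/3 | 1/2 | 0 | 7/6 |
| $(1,0,1)$ | 1 | 0 | 1/6 | 7/6 |

Let $W$ be the sum of the totals of the two sides. Reversing the hop sends $(p,s,r)$ to $(r,-s,p)$, and the table shows that the corresponding totals have product at least $5/4$. The Schwarz inequality then gives $WW'\ge5$.

It remains to check that no plaquette gives more than its capacity.

### 2. Empty plaquettes

An empty plaquette can only be a front or an outer plaquette. It is a front plaquette once for each corner that is the destination of a hop. Such a corner has exactly one occupied neighbour.

Suppose first that it gives nothing as an outer plaquette. With at most three destinations it gives at most $3\cdot\frac23=2$. With four destinations every pattern has $s=+$, because in the coordinates above a hop into the corner $(1,1)$ must start at $(1,2)$. It then gives $4\cdot\frac12=2$.

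Otherwise it is the outer plaquette of a pattern $(1,0,1)$, so one of its corners has two occupied neighbours. Each edge of the plaquette faces at most one particle. There are therefore at most two destinations and at most four outer claims, and the plaquette gives at most $2\cdot\frac23+4\cdot\frac16=2$.

### 3. Plaquettes with one particle

Let the plaquette be $[0,1]^2$, with the particle at $(0,0)$. Put $v_1=\sigma(1,-1)$, $v_2=\sigma(2,0)$ and $v_3=\sigma(2,1)$, so that $v_2v_3=0$. A prime now denotes the mirror image under $x\leftrightarrow y$. The possible claims are the following four and their mirror images.

| claim | role | hop | necessary condition | pattern |
|---|---|---|---|---|
| (a) | middle | $(0,0)\to(1,0)$ | $v_1=v_2=0$ | $(v_1',\,v_3'-v_2',\,v_3)$ |
| (b) | outer | $(2,0)\to(2,1)$ | $v_2=1$ | $(v_1,-,v_3')$ |
| (c) | outer | $(2,1)\to(2,0)$ | $v_3=1$ | $(v_3',+,v_1)$ |
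| (d) | front | $(2,1)\to(1,1)$ | $v_3=1,\ v_3'=0$ | $(\sigma(3,0),\,v_1-\sigma(2,-1),\,1)$ |

*Case $v_3=v_3'=1$.* Only (a), (c) and their images can occur. Claim (a) takes at most $v_1'/2$, and (c′) takes at most $(1-v_1')/2$. The other two likewise take at most $\frac12$ together.

*Case $v_3=v_3'=0$.* Only (a), (b) and their images can occur, and (a) excludes (b). Each takes at most $\frac12$, except that (a) takes 1 when $v_1'=1$ and $v_2'=0$. In that event both (a′) and (b′) are absent. The same holds with the mirror images exchanged.

*Case $v_3=1$, $v_3'=0$, and its mirror image.* Apart from (d), the only nonzero claims are (a′), which takes at most $v_1/4$, and (c), which takes at most $(1-v_1)/4$.

- If $v_1=1$, then (d) has $s=+$ and takes $\frac34$.
- If $v_1=0$ and (c) occurs, then $\sigma(3,0)=\sigma(2,-1)=0$. So (d) has the pattern $(0,0,1)$ and takes $\frac34$.
- Otherwise (d) is the only nonzero claim, and it takes at most 1.

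The plaquette thus gives at most 1 in every case, which proves (B1).
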